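\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mct}{\mathcal{M}^{\mathrm{ct}}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\TB}{\widetilde{\mathcal{B}}}
\newcommand{\bigO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\str}{str}

\title[Top weight cohomology in compact type]{The top weight Euler characteristic of the moduli space of curves of compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

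\begin{abstract}
We determine the large genus asymptotics of the top weight Euler characteristic of $\Mct_{g,n}$. It follows that the top weight cohomology has dimension $g^{g+o(g)}$, in odd genus as well as in even genus. We also prove that the top weight Betti numbers are monotone in the genus after a shift of degree. This gives super-exponential growth in both even and odd degrees, and near the end of the range of degrees.
\end{abstract}

\maketitle

\section{Introduction}

The rational cohomology of a smooth variety or Deligne--Mumford stack carries a weight filtration. Its top graded piece is dual to the weight zero part $W_0H^*_c$ of cohomology with compact support, and it depends only on the combinatorics of the boundary of a normal crossings compactification. For the moduli space $\M_g$ of smooth curves, Chan, Galatius and Payne identified this piece with the homology of Kontsevich's graph complex and deduced that its dimension grows at least exponentially \cite{CGP1}. Together with Faber they proved a formula, conjectured by Zagier, for its Euler characteristic \cite{CFGP}. Borinsky found the asymptotic behaviour of this Euler characteristic \cite{Bor}. Its magnitude is $g^{g+o(g)}$ for even $g$, but at most $g^{g/2+o(g)}$ for odd $g$.

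This article is about the larger space $\Mct_{g,n}$ of stable $n$-pointed curves of \emph{compact type}, meaning those whose dual graph is a tree. The Torelli map extends to a proper map on $\Mct_g$, which therefore links the weight zero cohomology of $\M_g$ to that of the moduli space of abelian varieties. Bradford recently described $W_0H_c^*(\Mct_{g,n})$ by a complex of bridgeless graphs \cite{Bra}. The same paper shows that $H^k_c(\Mct_g)$ vanishes for $k<2g$, and finds a polynomial algebra of wheel classes and a copy of the motivic Lie algebra in weight zero and degree $2g$. The resulting lower bound is exponential in $g$. As far as we know, neither the Euler characteristic of $W_0H_c^*(\Mct_g)$ nor the growth of its dimension had been determined.

We answer both questions. All cohomology has rational coefficients, and we write
\[
e_{g,n}=\sum_k(-1)^k\dim W_0H^k_c(\Mct_{g,n}).
\]

\begin{thmx}\label{thm:A}
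Fix $n\ge 0$. As $g\to\infty$,
\[
e_{g,n}\sim(-1)^{\lfloor g/2\rfloor+n}\,\frac{2\,(g+n-2)!}{(2\pi)^g}\cdot
\begin{cases}
1&\text{for even }g,\\[2pt]
\dfrac{8\pi^3+\pi n(n-1)}{g^2}&\text{for odd }g.
\end{cases}
\]
The total dimension of $W_0H^*_c(\Mct_{g,n})$ is $g^{g+o(g)}$.
\end{thmx}

For even $g$ and $n=0$ the leading term is the same as for $\M_g$. For odd $g$ the cancellation that occurs for $\M_g$ disappears, and only a factor of order $g^{2}$ is lost.

Theorem~\ref{thm:A} is the beginning of an expansion to all orders. Let $B_h$ be the Bernoulli numbers, with $B_1=-\frac12$, and put
\[
b_h=-\frac{B_h}{h(h-1)}\quad(h\geq 2),\qquad
F(t,x)=\sum_{2g-2+n>0}e_{g,n}\,t^g\frac{x^n}{n!},\qquad U=x+\frac{\partial F}{\partial x}.
\]
We write $[t^jx^n]f$ for the coefficient of $t^jx^n$ in $f$.

\begin{thmx}\label{thm:B}
For fixed $n\geq0$ and $J\ge0$,
\[
\frac{e_{g,n}}{n!}=\sum_{j=0}^{J}b_{g-j}\,[t^jx^n]\,(1+U)^{1-g+j}
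+\bigO\Bigl(\frac{g!}{(2\pi)^g}\,g^{\,n-2J/3}\Bigr)\quad\text{as }g\to\infty .
\]
\end{thmx}

The $j$-th term accounts for curves with one component of genus $g-j$. Since $b_h=0$ for odd $h$, the answer in odd genus comes from reducible curves. For $n=0$ the dominant ones have a tail of genus three.

An Euler characteristic says little about individual degrees. Our third theorem shows that attaching a tail of genus three never loses cohomology, and this gives some information about them.

\begin{thmx}\label{thm:C}
For all $k$ and all $g,n$ with $2g-2+n>0$,
\[
\dim W_0H_c^{k}(\Mct_{g,n})\le\dim W_0H_c^{k+6}(\Mct_{g+3,n}).
\]
\end{thmx}

\begin{corx}\label{cor:D}
Fix $n\geq 0$ and $0<\varepsilon\le 1$. As $g\to\infty$, each of the spaces
\[
\bigoplus_{\substack{k\le(2+\varepsilon)g\\ k\text{ even}}}W_0H^k_c(\Mct_{g,n})
\qquad\text{and}\qquad
\bigoplus_{\substack{k\le(2+\varepsilon)g\\ k\text{ odd}}}W_0H^k_c(\Mct_{g,n})
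\]
has dimension at least $g^{\varepsilon g+o(g)}$.
\end{corx}

In Section~\ref{sec:series} we sum Zagier's formula over trees and obtain an implicit equation for $U$. This is an instance of the Legendre transform of Getzler and Kapranov \cite{Get,GK}. The series involved diverge, and in Section~\ref{sec:asymptotics} we extract their asymptotics using the fact that $F$ is a critical value. Theorem~\ref{thm:C} is proved in Section~\ref{sec:tetrahedra} on the graph complex.

Our methods do not give the growth rate of $W_0H_c^*(\M_g)$ for odd $g$, or an analogue of Corollary~\ref{cor:D} for $\M_g$. Nor do they tell us which degrees carry most of $W_0H_c^*(\Mct_g)$.

\section{Graphs and weight zero cohomology}

\subsection{Weight zero}
For a Deligne--Mumford stack $X$ of finite type over $\mathbb C$, let $V(X)$ be the graded vector space $W_0H_c^*(X)$. We use three standard properties. The Euler characteristic of $V(X)$ is additive over stratifications, $V(X\times Y)=V(X)\otimes V(Y)$, and $V([X/\Gamma])=V(X)^\Gamma$ for a finite group $\Gamma$.

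\subsection{The bridgeless graph complex}
Our graphs are finite and connected, and have $n$ labeled legs. Legs do not count as edges, but they do count towards the valence $|v|$ of a vertex $v$. The \emph{genus} of a graph is its first Betti number. A \emph{bridge} is an edge whose removal disconnects the graph. An \emph{orientation} is an ordering $e_1\wedge\dots\wedge e_k$ of the edges, which changes sign under odd permutations.

\begin{definition}
The chain complex $\BB_{g,n}$ is spanned in degree $k$ by the isomorphism classes of oriented graphs $(G,o)$ of genus $g$ with $k$ edges, no loops, no bridges and all valences at least $3$, subject to $(G,-o)=-(G,o)$. The differential is
\[
\partial(G,e_1\wedge\dots\wedge e_k)=\sum_{i=1}^k(-1)^{i-1}(G/e_i,\,e_1\wedge\dots\widehat{e_i}\dots\wedge e_k),
\]
where a graph with a loop is read as zero.
\end{definition}

A graph with two parallel edges has an automorphism that reverses the orientation, so it is zero as well.

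\begin{proposition}[{\cite[Theorem 1.1]{Bra}}]\label{prop:model}
The space $W_0H^k_c(\Mct_{g,n})$ is dual to $H_k(\BB_{g,n})$.
\end{proposition}

\begin{proof}
We recall the argument. The complement of $\Mct_{g,n}$ in $\overline{\M}_{g,n}$ is a normal crossings divisor, whose strata of codimension $k$ are indexed by the bridgeless stable graphs with $k$ edges \cite[Section 2]{Bra}. Such graphs may have loops and vertices of positive genus. By Deligne's weight spectral sequence, $W_0H_c^*$ is dual to the homology of the complex spanned by these graphs, in which contracting a loop raises the genus of its vertex by one.

The graphs with a loop or a vertex of positive genus span a subcomplex with quotient $\BB_{g,n}$. Filter this subcomplex by the number of edges that are not loops, so that the graded differential contracts only loops. A graph with two loops at one vertex is zero. Each vertex with a loop or with positive genus therefore contributes an acyclic tensor factor of dimension two, in which a single loop is contracted. Taking coinvariants of a finite group is exact, so the subcomplex is acyclic.
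\end{proof}

\begin{corollary}\label{cor:upper}
The space $W_0H^k_c(\Mct_{g,n})$ is zero for $k>3g-3+n$. For fixed $n$ there is a constant $C$ such that $\dim W_0H^*_c(\Mct_{g,n})\le C^g\,g!$ for all $g\geq1$.
\end{corollary}

\begin{proof}
Every generator of $\BB_{g,n}$ is obtained by contracting some of the $3g-3+n$ edges of a trivalent graph of genus $g$ with $n$ legs. Such a trivalent graph is obtained from a trivalent tree with $2g+n$ leaves by labeling $n$ leaves and joining the others in pairs. There are at most $4^{2g+n}$ of these trees. The number of generators is thus at most $2^{3g+n}4^{2g+n}(2g+n)^n(2g-1)!!$, and $(2g-1)!!\le 2^gg!$.
\end{proof}

\section{Formal power series}\label{sec:series}

\subsection{Smooth curves}
For a permutation $\sigma$ with $c_k$ cycles of length $k$, put $p_\sigma=\prod_kp_k^{c_k}$. Let $\str$ denote the alternating sum of traces, and define
\[
z_g(p_1,p_2,\dots)=\sum_{n>2-2g}\ \frac1{n!}\sum_{\sigma\in S_n}\str\bigl(\sigma\mid V(\M_{g,n})\bigr)\,p_\sigma .
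\]
By Poincar\'e duality this is the series $z_g$ of \cite{CFGP}. Write $P_k=1+p_k$, and let $\mu$ and $\varphi$ be the functions of M\"obius and Euler. In low genus,
\begin{align}
z_0&=-P_1\sum_{d\ge1}\frac{\mu(d)}d\log P_d+\frac{P_1^2-P_2}2,\label{eq:z0}\\
z_1&=-\frac12\sum_{d\ge1}\frac{\varphi(d)}d\log P_d-\frac{P_1^2}{4P_2}+P_1-\frac34 .\label{eq:z1}
\end{align}
The first formula is due to Getzler \cite{Get}. The second is the cycle index form of \cite[Theorem 1.2]{CGP2}. That theorem says that $V(\M_{1,n})$ vanishes for $n\le2$, and that for $n\geq 3$ it lies in degree $n$ and is induced from the dihedral group of an $n$-gon, acting by the sign of its permutation of the edges. In higher genus we have Zagier's formula.

\begin{theorem}[{\cite[Theorem 1.1]{CFGP}}]\label{thm:zagier}
For $g\ge2$,
\[
z_g=\sum\frac{(-1)^{k-r}(k-1)!\,B_r}{r!}\,m^{r-1}\prod_{p\mid(m,d_1,\dots,d_s)}\Bigl(1-\frac1{p^r}\Bigr)\,
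\frac1{P_m^k}\prod_{i=1}^s\frac{\mu(m/d_i)^{l_i}P_{d_i}^{l_i}}{l_i!}.
\]
Here $p$ runs over primes. The sum is over integers $k,m>0$ and $r,s\ge0$, divisors $d_1<\dots<d_s<m$ of $m$, and positive integers $l_1,\dots,l_s$, such that
\[
l_1+\dots+l_s+r=k+1\qquad\text{and}\qquad l_1d_1+\dots+l_sd_s+g-1=km.
\]
\end{theorem}

The only term with $m=1$ is $b_gP_1^{1-g}$. Setting $p_k=0$ for $k\geq 2$ and writing $P=P_1$, the first two cases are
\begin{equation}\label{eq:z23}
z_2=-\frac1{12P}-\frac16+\frac P2-\frac{P^2}6-\frac{P^3}{12},\qquad
z_3=\frac18+\frac{2P}3+\frac{P^2}4-\frac{P^4}{24}.
\end{equation}

\subsection{Summing over trees}
Let $u(t)=U(t,0)=\sum_{g\ge1}e_{g,1}t^g$, and define
\[
Z(t,y)=\sum_{h\ge0}t^h\,z_h\bigl(y,u(t^2),u(t^3),\dots\bigr)\in\Q[[t,y]].
\]
We write $Z_y$ for its derivative in $y$.

\begin{proposition}\label{prop:trees}
The series $U$ and $F$ satisfy
\begin{align}
U&=x+Z_y(t,U),\label{eq:U}\\
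F&=Z(t,U)-\tfrac12(U-x)^2+\tfrac12u(t^2).\label{eq:F}
\end{align}
\end{proposition}

\begin{proof}
The curves with a given dual tree $T$ form a stratum $[\prod_v\M_{g(v),|v|}/\Aut T]$ of $\Mct_{g,n}$. Put $V_T=\bigotimes_vV(\M_{g(v),|v|})$. Suppose that a finite $\Aut T$-set $X(T)$ is given for each $T$. Let $F_X$ be the sum, over all $T$, of the Euler characteristic of $(V_T\otimes\Q[X(T)])^{\Aut T}$ multiplied by $t^gx^n/n!$. If each $X(T)$ is a point, then $F_X=F$.

Let $X(T)$ be the set of vertices. A tree with a chosen vertex of genus $h$ and valence $m$ is an unordered collection of $m$ branches at that vertex. Each branch is a leg or a stable tree with one additional leg, so the branches have generating function $U$. We compute invariants by averaging traces over $\sigma\in S_m$. A fixed point of $\sigma$ contributes a factor $U$. A cycle of length $k\ge2$ contributes only if it permutes $k$ isomorphic branches, which then carry no labeled legs. For a graded vector space $V$, the alternating trace of a $k$-cycle on $V^{\otimes k}$ is the Euler characteristic of $V$. Such a cycle therefore contributes $u(t^k)$, and $F_X=Z(t,U)$.

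The same argument applies to a tree with one additional leg, with the vertex carrying that leg as the chosen one. Restriction from $S_{m+1}$ to $S_m$ corresponds to $\partial/\partial p_1$, so $\partial F/\partial x=Z_y(t,U)$. This is \eqref{eq:U}.

Directed edges give $F_X=(U-x)^2$, and undirected edges give $F_X=\frac12(U-x)^2+\frac12u(t^2)$. Every tree has a centre, which is a vertex or an edge. Directing edges towards or away from the centre gives an equivariant bijection
\[
\{\text{vertices}\}\sqcup\{\text{edges}\}\cong\{\text{centre}\}\sqcup\{\text{directed edges}\}.
\]
This is the dissymmetry theorem \cite[Section 4.1]{BLL}, and it yields \eqref{eq:F}.
\end{proof}

Equation~\eqref{eq:U} determines $U$ by recursion on the total degree, so Proposition~\ref{prop:trees} computes every $e_{g,n}$. We need only the first step of the recursion.

\begin{lemma}\label{lem:low}
The series $Z$ has no terms of total degree less than $3$. Modulo terms of total degree at least $4$,
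\[
\log(1+U)\equiv x+t^3-t^2x-\tfrac12tx^2 .
\]
In particular $U$ lies in the ideal $(x,t^3)$.
\end{lemma}

\begin{proof}
Since $\Mct_{1,1}=\M_{1,1}$, we have $e_{1,1}=0$. So $t^4$ divides $u(t^k)$ for $k\geq2$, and these series can be ignored. By \eqref{eq:z0}--\eqref{eq:z23}, the series $z_0$, $z_1$ and $z_2$ have no constant term, and
\[
Z_y\equiv y-\log(1+y)-\tfrac12ty^2-t^2y+t^3 .
\]
This proves the first statement. Equation~\eqref{eq:U} now reads $\log(1+U)\equiv x+t^3-t^2U-\frac12tU^2$, and the linear part of $U$ is $x$.
\end{proof}

\section{Asymptotic expansions}\label{sec:asymptotics}

\subsection{Factorially divergent series}
We measure all errors against the sequence
\[
a_d=\frac{d!}{(2\pi)^d}.
\]
For even $h\geq2$, Euler's formula for $\zeta(h)$ gives
\begin{equation}\label{eq:b}
b_h=(-1)^{h/2}\,\frac{2\zeta(h)\,(h-2)!}{(2\pi)^h},\qquad\text{so that}\qquad |b_h|\le\frac{4\,(h-2)!}{(2\pi)^h}.
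\end{equation}
For power series we write $f\ll f'$ if each coefficient of $f$ is bounded in absolute value by the corresponding coefficient of $f'$. The letter $C$ denotes constants that may change from one occurrence to the next.

The following is a special case of a theorem of Bender \cite{Ben}. The convexity estimate in its proof is the one used in \cite[Section 8]{BV}.

\begin{lemma}\label{lem:bender}
Fix $R\ge0$ and let $\beta=\sum_{d\ge1}a_{d+R}t^d$. If $\Phi$ is analytic at $0$, then $[t^d]\Phi(\beta)=\bigO(a_{d+R})$.
\end{lemma}

\begin{proof}
After rescaling $t$ and the argument of $\Phi$, we may assume that $\beta$ has coefficients $\beta_d=(d+R)!$. This sequence is log-convex, so $\beta_i\beta_{d-i}\le\beta_2\beta_{d-2}$ for $2\le i\le d-2$. Hence $\sum_{i=1}^{d-1}\beta_i\beta_{d-i}\le K\beta_{d-1}$ with $K=2\beta_1+\beta_2$. By induction on $k$,
\[
[t^d]\beta^k\le K^{k-1}\beta_{d-k+1}\le\frac{K^{k-1}}{(k-1)!}\,\beta_d\qquad\text{for }1\le k\le d .
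\]
The Taylor coefficients of $\Phi$ grow at most exponentially, so the sum over $k$ is $\bigO(\beta_d)$.
\end{proof}

\subsection{The Bernoulli part}
We next show that the terms of Zagier's formula with $m\geq 2$ are negligible. Write
\[
Z(t,y)=\sum_{h\ge2}b_ht^h(1+y)^{1-h}+Z^{\circ}(t,y).
\]

\begin{lemma}\label{lem:rest}
There is a constant $C$ such that $\bigl|[t^dy^i]Z^\circ\bigr|\le C^{d+i+1}\sqrt{d!}$ for all $d,i\ge0$.
\end{lemma}

\begin{proof}
For $\rho>0$ define
\[
\Bigl\|\sum f_{d,i}t^dy^i\Bigr\|=\sum\frac{|f_{d,i}|\,\rho^{d+i}}{\sqrt{d!}} .
\]
This norm is submultiplicative, and it suffices to show that $\|Z^\circ\|<\infty$ for some $\rho$. By Corollary~\ref{cor:upper} and the inequality $(kg)!\ge g!^2$, we have $\|u(t^k)\|\le\sum_{g\geq1}(C\rho^k)^g$ for $k\ge2$. For small $\rho$, the series substituted for $p_k$ therefore has norm at most $2^{-k}$, for every $k\geq1$. Then $\|P_k^{\pm1}\|\le2$, and the series \eqref{eq:z0} and \eqref{eq:z1} have finite norm.

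Let $g\ge2$, consider a term of Theorem~\ref{thm:zagier} with $m\ge2$, and put $l=l_1+\dots+l_s$. The two constraints give
\[
\frac{g-1}m=r-1+\sum_il_i\Bigl(1-\frac{d_i}m\Bigr).
\]
Each $m/d_i$ is an integer greater than $1$, so a positive number of this form is at least $\frac16$. Thus $m\le6g$. The same equation then gives
\[
r\le\tfrac12(g+1),\qquad m(r+l)\le14g,\qquad k<r+l\le7g .
\]
Since $|B_r|\le r!$ and $(k-1)!\le2^{r+l}\,r!\,l!$, the numerical coefficient of the term is at most
\[
2^{r+l}\,r!\,m^r\,\frac{l!}{l_1!\cdots l_s!}
\]
in absolute value. For fixed $m$ and $l$ the multinomial coefficients sum to at most $m^l$. Moreover $m^{r+l}\le e^{14g}$ and $r!^2\le(g+1)!$, the monomial in the $P_d$ has norm at most $2^{k+l}$, and there are $\bigO(g^3)$ triples $(m,r,l)$. Hence $\|z_g-b_gP_1^{1-g}\|\le C^g\sqrt{g!}$, with $C$ independent of $\rho$. As $\|t^g\|=\rho^g/\sqrt{g!}$, the sum over $g$ converges for small $\rho$.
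\end{proof}

\subsection{Truncating the critical point}
Proposition~\ref{prop:trees} says that $U$ is a critical point of $Z(t,y)-\frac12(y-x)^2$, with critical value $F-\frac12u(t^2)$. An error in $U$ thus affects $F$ only to second order. This allows us to replace the divergent series $U$ by a polynomial. Let $U_R$ be the sum of those terms $t^jx^i$ of $U$ with $j+2i\le R+1$.

\begin{proposition}\label{prop:truncate}
For fixed $n\geq 0$ and $R\geq0$,
\[
\frac{e_{g,n}}{n!}=[t^gx^n]\sum_{h\ge2}b_ht^h(1+U_R)^{1-h}+\bigO(a_{g+2n-R})\quad\text{as }g\to\infty.
\]
\end{proposition}

\begin{proof}
Put $Y(t,y)=t^{-2}Z(t,ty)$. By Lemma~\ref{lem:low} this is a power series divisible by $t$. By \eqref{eq:b}, the Bernoulli part of $Z$ contributes to $[t^dy^i]Y$ at most
\[
|b_{d+2-i}|\binom di\le4a_d\,\frac{(2\pi)^{i-2}}{i!}
\]
in absolute value if $i\le d$, and nothing otherwise. By Lemma~\ref{lem:rest} the contribution of $Z^\circ$ is at most $C^{d+3}\sqrt{(d+2)!}$. So there is a constant $K$ with
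\begin{equation}\label{eq:Y}
Y\ll\frac{K\alpha}{1-y},\qquad\text{where }\alpha=\sum_{d\ge1}a_dt^d .
\end{equation}

Let $\xi$ be a complex number with $|\xi|=1$. All estimates below are uniform in $\xi$. Put $w(t)=t^{-1}U(t,\xi t^2)$, which is a power series without constant term. Equation~\eqref{eq:U} becomes
\[
w=\xi t+Y_y(t,w).
\]
Since $t\ll2\pi\alpha$, induction on the degree and \eqref{eq:Y} give $w\ll\omega$, where $\omega$ is the solution without constant term of $\omega=(K+2\pi)\alpha/(1-\omega)^2$. By the inverse function theorem, $\omega$ is an analytic function of $\alpha$. Lemma~\ref{lem:bender} now shows that $w\ll C\alpha$.

Write $w=w_R+\Delta$, where $w_R=t^{-1}U_R(t,\xi t^2)$ is the part of degree at most $R$. Let
\[
S(y)=Y(t,y)-\tfrac12(y-\xi t)^2 .
\]
Then $S'(w)=0$, so Taylor's formula gives
\[
S(w_R)-S(w)=-\frac{\Delta^2}2+\sum_{k\ge2}\frac{(-\Delta)^k}{k!}\,\frac{\partial^kY}{\partial y^k}(t,w).
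\]
Let $\beta$ be as in Lemma~\ref{lem:bender}. For a suitable $C$ we have $\alpha,w,\Delta\ll C\beta$, and also $\Delta\ll Ct^R\beta$. We apply the last bound to two factors $\Delta$ in each term and use \eqref{eq:Y}. The result is
\[
S(w_R)-S(w)\ll t^{2R}\,C^2\beta^2\Bigl(\frac12+KC\beta\sum_{k\ge2}\frac{(C\beta)^{k-2}}{(1-C\beta)^{k+1}}\Bigr).
\]
The factor that multiplies $t^{2R}$ is an analytic function of $\beta$. By Lemma~\ref{lem:bender}, the coefficient of $t^d$ in $S(w_R)-S(w)$ is $\bigO(a_{d-R})$.

By \eqref{eq:F} we have $t^2S(w)=F(t,\xi t^2)-\frac12u(t^2)$. We take the coefficient of $t^{g+2n}$, which is a polynomial in $\xi$, and extract its coefficient of $\xi^n$ by integrating over the unit circle. This gives
\[
\frac{e_{g,n}}{n!}=[t^gx^n]\Bigl(Z(t,U_R)-\tfrac12(U_R-x)^2+\tfrac12u(t^2)\Bigr)+\bigO(a_{g+2n-R}).
\]
The middle term is a polynomial. By Corollary~\ref{cor:upper} the last term contributes at most $C^g\sqrt{g!}$. By Lemma~\ref{lem:rest} the same is true of $Z^\circ(t,U_R)$, because $U_R$ is a polynomial without constant term. These contributions are absorbed in the error.
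\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Proposition~\ref{prop:truncate} with $R=J+2n$. The error is $\bigO(a_gg^{-J})$, and the main term is
\[
\sum_{j=0}^{g-2}b_{g-j}\,[t^jx^n](1+U_R)^{1-g+j}.
\]
For $j\le J$ the summand does not change if $U_R$ is replaced by $U$. It remains to bound the summands with $j>J$.

By Lemma~\ref{lem:low}, $U_R$ lies in the ideal $(x,t^3)$. So $|U_R|\le C/g$ on the torus $|t|=g^{-1/3}$, $|x|=g^{-1}$. For large $g$ the function $(1+U_R)^{1-g+j}$ is therefore bounded on the corresponding polydisc, uniformly in $g$ and in $0\le j\le g$. By Cauchy's estimate the $j$-th summand is $\bigO(a_{g-j}\,g^{n+j/3})$.

For $j\le g/2$ we have $a_{g-j}\le(4\pi/g)^ja_g$. The summands with $J<j\le g/2$ thus add up to $\bigO(a_g\,g^{n-2J/3})$. For $j>g/2$ we have $a_{g-j}\,g^{j/3}\le g^{2g/3}$, so these summands are negligible.
\end{proof}

\subsection{The leading terms}

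\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:low},
\[
(1+U)^{1-h}=\exp\bigl((1-h)(x+c+c')\bigr),\qquad c=t^3-t^2x-\tfrac12tx^2,
\]
where $c'$ has only terms of total degree at least $4$. The coefficient of $t^jx^n$ is a polynomial in $h$, to which each factor $x$, $c$ or $c'$ contributes one power of $1-h$. The products that contain a factor $c'$, or at least two factors $c$, have degree at most $n+j-3$ in $h$. Since $b_{g-j}=\bigO(a_g\,g^{-j-2})$, their contribution to Theorem~\ref{thm:B} is $\bigO(a_g\,g^{n-5})$. Taking $J=9$ and collecting the other products, we find
\begin{align*}
e_{g,n}={}&(1-g)^nb_g-\binom n2(2-g)^{n-1}b_{g-1}\\
&-n(3-g)^nb_{g-2}+(4-g)^{n+1}b_{g-3}+\bigO(a_g\,g^{n-5}).
\end{align*}

For even $g$ the first term has order $a_g\,g^{n-2}$, and the others are $\bigO(a_g\,g^{n-4})$. The stated formula follows from \eqref{eq:b}.

For odd $g$ the first and third terms vanish. By \eqref{eq:b} we have $b_{g-1}\sim-g^2b_{g-3}/4\pi^2$, so
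\[
e_{g,n}\sim(-g)^{n+1}\,b_{g-3}\Bigl(1+\frac{n(n-1)}{8\pi^2}\Bigr).
\]
Substituting \eqref{eq:b} once more gives the stated formula.

Finally, the dimension of $W_0H^*_c(\Mct_{g,n})$ is at least $|e_{g,n}|$, and at most $C^gg!$ by Corollary~\ref{cor:upper}.
\end{proof}

\section{Attaching a tetrahedron}\label{sec:tetrahedra}

Let $K_4$ be the complete graph on four vertices. We will show that attaching $K_4$ at a vertex is injective on the homology of $\BB_{g,n}$. To undo this operation we contract subgraphs isomorphic to $K_4$. That is one component of the coproduct by contraction of subgraphs, which was introduced for bridgeless graphs by Kreimer \cite{Kre} and is used to study wheel classes in \cite{BCGP,PW}. Our graphs need not have a base point, so we record each contraction by leaving a token behind. The tokens are then handled by a transfer argument like the one for symmetric products \cite{Dold}.

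\subsection{Graphs with tokens}
Fix $n$. A \emph{graph with tokens} is a bridgeless graph $G$ together with a number $\tau(v)\in\{0,1,2,\dots\}$ of tokens at each vertex $v$. Put
\[
\kappa(v)=|v|-2+6\tau(v).
\]
We call $G$ \emph{admissible} if it has no loops and $\kappa(v)>0$ for all $v$. If $G$ has genus $h$ and $j$ tokens in all, then
\begin{equation}\label{eq:kappa}
\sum_v\kappa(v)=2h-2+n+6j .
\end{equation}

Let $\TB$ be spanned by the oriented admissible graphs with tokens, of every genus. In all formulas an inadmissible graph is read as zero. The differential $\partial$ contracts edges as before, and adds the tokens at the two ends. It preserves $h$ and $j$, and the summand with $h=g$ and $j=0$ is $\BB_{g,n}$.

A transposition of the vertices of $K_4$ exchanges two pairs of edges. Every automorphism of $K_4$ is therefore even on the edges. We fix an orientation of $K_4$, and this gives an orientation $o_\gamma$ of every graph $\gamma$ isomorphic to $K_4$. Define four operators on $\TB$ by
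\begin{align*}
A\,G&=\sum_v\kappa(v)\,G\vee_vK_4, & D\,G&=\sum_{\gamma\cong K_4}G/\gamma,\\
T\,G&=\sum_v\kappa(v)\,G^{+v}, & L\,G&=\sum_v\tau(v)\,G^{-v}.
\end{align*}
Here $G\vee_vK_4$ is obtained by identifying $v$ with a vertex of $K_4$, and has orientation $o_{K_4}\wedge o$ if $G$ has orientation $o$. The graph $G^{\pm v}$ has one token more or less at $v$. In $D$ the sum is over all sets $\gamma$ of six edges that form a copy of $K_4$. The new vertex of $G/\gamma$ receives the tokens of $\gamma$ and one more, and $G/\gamma$ has the orientation $o'$ with $o=o_\gamma\wedge o'$.

The coefficient $6$ in $\kappa$ is chosen to make $\kappa$ \emph{additive}. When an edge or a copy of $K_4$ is contracted, its value at the new vertex is the sum of its values at the vertices that were merged.

\begin{lemma}\label{lem:chain}
The operators $A$, $D$, $T$ and $L$ commute with $\partial$.
\end{lemma}

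\begin{proof}
We may assume that $G$ has no parallel edges. For $T$ the claim is the additivity of $\kappa$. For $A$ we use in addition that contracting an edge of $K_4$ creates parallel edges.

The function $\tau$ is also additive under edge contraction. For $L$ it therefore remains to consider a vertex $v$ with $\tau(v)>0$ such that $G^{-v}$ is inadmissible, and to check that the signed sum of the graphs $G^{-v}/e$ vanishes. We may assume that $G$ has an edge. Since $G$ has no bridges, $v$ then meets exactly two edges, and carries no leg and no token in $G^{-v}$. Contracting any other edge leaves an inadmissible graph. Contracting the two edges at $v$ gives isomorphic graphs with opposite signs.

The terms of $D\partial G$ are indexed by pairs $(e,\gamma)$, where $\gamma$ is a set of six edges that forms a copy of $K_4$ in $G/e$. If $\gamma$ is a copy of $K_4$ in $G$, then it remains one in $G/e$ for every $e\notin\gamma$, because $G$ has no parallel edges. These pairs give exactly $\partial DG$.

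In every other pair both ends of $e$ meet $\gamma$, one of them in a single edge $e'$. So $\gamma\cup\{e\}$ is a copy of $K_4$ in which one edge has been subdivided into $e$ and $e'$. Exchanging the roles of $e$ and $e'$ is an involution on these pairs without fixed points. It preserves the resulting graph with tokens, since that is obtained by contracting all seven edges, and it reverses the sign. These terms therefore cancel.
\end{proof}

\begin{lemma}\label{lem:relations}
We have $DA-AD=T$ and $DT=TD$. On graphs of genus $h\ge1$ with $j$ tokens,
\[
LT-TL=2h-2+n+12j .
\]
\end{lemma}

\begin{proof}
A copy of $K_4$ has no cut vertex. In $G\vee_vK_4$ it is therefore either the attached copy or contained in $G$. Contracting the attached copy gives $G^{+v}$, and these terms add up to $TG$. By the additivity of $\kappa$ the others add up to $ADG$. Additivity also gives $DT=TD$.

For the last relation we have
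\begin{align*}
LT\,G&=\sum_v\kappa(v)\,G+\sum_{v,v'}\kappa(v)\,\tau(v')\,G^{+v-v'},\\
TL\,G&=\sum_{v,v'}\bigl(\kappa(v)-6\delta_{v,v'}\bigr)\,\tau(v')\,G^{+v-v'}.
\end{align*}
The second formula is also correct when $G^{-v'}$ is inadmissible. Indeed, since $h\ge1$ every vertex has valence at least $2$, so in that case $\kappa(v')=6$. The term with $v=v'$ then has coefficient zero, and the terms with $v\neq v'$ are inadmissible. Subtracting and using \eqref{eq:kappa} gives the result.
\end{proof}

\subsection{Injectivity}

\begin{lemma}\label{lem:T}
The operator $T$ is injective on $H_*(\TB)$.
\end{lemma}

\begin{proof}
It suffices to consider a nonzero class $y$ of genus $h$ with $j$ tokens. If $h=0$, then $y$ is a multiple of a single vertex $v$ without edges, and $Ty\neq0$ because $\kappa(v)>0$.

Let $h\ge1$, and let $s\leq j$ be the largest integer with $L^sy\ne0$. By Lemma~\ref{lem:relations},
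\[
L^{s+1}Ty=\Bigl(\,\sum_{i=0}^s\bigl(2h-2+n+12(j-i)\bigr)\Bigr)L^sy .
\]
Every summand is nonnegative, and the one with $i=0$ is positive by \eqref{eq:kappa}. So $Ty\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemma~\ref{lem:chain}, $A$ induces a map $H_k(\BB_{g,n})\to H_{k+6}(\BB_{g+3,n})$. By Proposition~\ref{prop:model} it suffices to show that this map is injective. Let $y\in H_k(\BB_{g,n})$ be nonzero. Since $D$ lowers the genus, there is a largest $s\ge0$ with $D^sy\ne0$ in $H_*(\TB)$. Lemma~\ref{lem:relations} gives
\[
D^{s+1}Ay=AD^{s+1}y+(s+1)\,TD^sy=(s+1)\,TD^sy .
\]
This is nonzero by Lemma~\ref{lem:T}, so $Ay\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Let $h_0$ be the largest integer with $h_0\le\varepsilon g-n$ and $h_0\equiv g\pmod 3$. By Theorem~\ref{thm:A}, for large $g$ the numbers $e_{h_0,n}$ and $e_{h_0-6,n}$ have opposite signs and magnitude $g^{\varepsilon g+o(g)}$. For each parity we can therefore choose $h\in\{h_0,h_0-6\}$ such that the degrees of that parity in $W_0H^*_c(\Mct_{h,n})$ have total dimension at least $g^{\varepsilon g+o(g)}$. By Corollary~\ref{cor:upper} these degrees are at most $3h+n$.

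Now apply Theorem~\ref{thm:C} a total of $(g-h)/3$ times. This raises degrees by the even number $2(g-h)$, so the resulting degrees have the same parity and are at most $2g+h+n\le(2+\varepsilon)g$.
\end{proof}

\end{document}
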